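\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Mn}{\mathbb M^{n\times n}_{sym}}
\newcommand{\MD}{\mathbb M^{n\times n}_D}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Spatial regularity and its failure in dynamic perfect plasticity]{Spatial regularity and its failure for anisotropic and pressure-sensitive yield criteria in dynamic perfect plasticity}
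\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the interior regularity of solutions in dynamic perfect plasticity depends on the elasticity set. Stress and velocity are locally $H^1$, in every dimension and for all times, if this set satisfies a second order condition with respect to rotations. The condition holds for all isotropic closed convex sets, pressure-sensitive or not, for strongly convex criteria, and for anisotropic variants of the Tresca criterion. For an arbitrary pressure-insensitive criterion we obtain an explicit $L^2$ modulus of continuity, which always gives half a derivative and extends to the quasi-static stress. Half a derivative is optimal: smooth data can produce interior jumps of stress and velocity, and in dimension three no polyhedral criterion guarantees a better exponent. In dimension two we characterize, for each exponent, the pressure-insensitive criteria for which dynamic solutions attain it.
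\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A perfectly plastic body responds elastically while its stress stays inside a fixed convex set, and may flow once the stress reaches the boundary of that set. The dissipated power is homogeneous of degree one in the plastic strain rate, so energy bounds do not prevent the strain from concentrating on slip surfaces. We show that whether such surfaces can form inside a moving body, starting from regular data, depends on the shape of the convex set.
\medskip

Let $\Om\subset\R^n$, $n\ge2$, be the reference configuration, $\C$ the elasticity tensor, $\A=\C^{-1}$, and $\K\subset\Mn$ the closed convex elasticity set. The velocity $v$, the stress $\sigma$ and the plastic strain rate $\dot p$ solve
\begin{equation}\label{sys}
\dot v-\Div\sigma=f,\qquad Ev=\A\dot\sigma+\dot p,\qquad \sigma\in\K,\qquad \dot p\in N_\K(\sigma),
\end{equation}
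where $Ev$ is the symmetric gradient and $N_\K$ the normal cone. In the quasi-static model the term $\dot v$ is dropped. We call $\K$ \emph{cylindrical} (the criterion is then pressure-insensitive) if
\[
\K=K+\R\,\Id,
\]
where $K$ is a compact convex neighborhood of $0$ in the space $\MD$ of deviatoric matrices. For existence results see \cite{DL,AL,BL} in dynamics and \cite{DDM} in the quasi-static case.

For the Von Mises criterion, local $H^1$ regularity of the stress is due to Seregin in statics (see \cite{FS}) and to Bensoussan and Frehse \cite{BF} for quasi-static evolutions; see also \cite{Dem,BuF}, and \cite{BMo} for the Drucker--Prager criterion. In dynamics, plates are treated in \cite{GMS}, and \cite{BMi,Mi} give regularity for short times and compactly supported data. The closest work to ours is that of Babadjian, Giacomini and Mora \cite{BGM}. They consider cylindrical sets such that $\partial K$ is $C^2$ with positive definite second fundamental form. They prove that $\sigma,v\in L^\infty(0,T;H^1_{loc})$ in dynamics, and that $\sigma\in L^\infty(0,T;H^1_{loc})$ in the quasi-static case if $n\le4$. They leave the Tresca criterion as an open problem.
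\medskip

We replace curvature by the behavior of $\K$ under rotations. For a skew-symmetric matrix $W$ set
\[
M_W(\sigma,\tau):=\tfrac12\big(e^W\sigma e^{-W}+e^{-W}\tau e^{W}\big),
\]
and let $d$ be the distance to $\K$. Our condition is that
\begin{equation}\label{R}\tag{R}
d\big(M_W(\sigma,\tau)\big)\le C|W|^2(1+|\sigma|+|\tau|)\quad\text{for all }\sigma,\tau\in\K\text{ and all skew-symmetric }W.
\end{equation}
We prove that under \eqref{R} dynamic solutions satisfy $\sigma,v\in L^\infty(0,T;H^1_{loc})$, in every dimension and for every $\C$. The set $\K\ni0$ need not be smooth, strictly convex or cylindrical (Theorem~\ref{thm:H1}). Condition \eqref{R} holds for the sets of \cite{BGM} and for anisotropic variants of the Tresca criterion. It holds trivially for every isotropic set, hence for the Tresca, Drucker--Prager, Mohr--Coulomb, Rankine and no-tension criteria.

For a cylindrical set we can dispense with \eqref{R}. Let
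\begin{equation}\label{omega}
\omega(r):=r^2+\sup\big\{d(M_W(\sigma,\tau)):\ \sigma,\tau\in\K,\ |W|\le r\big\}.
\end{equation}
Whatever the boundary conditions, we show for $U\subset\subset\Om$ that
\[
\sup_{t\in[0,T]}\int_U\big(|\sigma(t,x+h)-\sigma(t,x)|^2+|v(t,x+h)-v(t,x)|^2\big)\,dx\le C\omega(|h|)
\]
(Theorem~\ref{thm:mod}). The same bound holds for the quasi-static stress in every dimension (Theorem~\ref{thm:qs}). Since $\omega(r)\le Cr$ for $r\le1$, there is always half a derivative. In dynamics these results are sharp in the following ways.
\begin{itemize}
\item In every dimension there are a $C^\infty$ set $K$, a $C^\infty$ domain and $C^\infty$ data for which $\sigma$ and $v$ jump across an interior hypersurface (Proposition~\ref{prop:jump}).
\item In every dimension, each exponent in $(\frac12,1)$ is the exact one for some $K$. For $n\le3$ and \emph{every} polytope $K$, the exponent $\frac12$ cannot be improved (Corollary~\ref{cor:sharp}).
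\item For $n=2$ and $s\in(\frac12,1]$, all solutions have $s$ derivatives if and only if $\omega(r)=O(r^{2s})$ as $r\to0$ (Corollary~\ref{cor:plane}).
\end{itemize}
The counterexamples have $\C=\Id$, except for general three-dimensional polytopes, where $\C$ is chosen in terms of $K$. For $n\ge3$ our necessary condition (Theorem~\ref{thm:nec}) only involves the points of $\partial K$ that have a pure shear as a normal, and we do not know whether \eqref{R} is necessary.
\medskip

Here is the idea of the regularity proof. With a cut-off function $\psi$, the usual estimate amounts to testing the flow rule with $\partial_k(\psi\partial_k\sigma)$. The divergence of this field contains second derivatives of $\sigma$ that the equation of motion does not control. They cancel if one uses instead
\begin{equation}\label{formal}
\partial_k(\psi\partial_k\sigma)+W_k\,\partial_k\sigma-\partial_k\sigma\,W_k,\qquad W_k:=\nabla\psi\otimes e_k-e_k\otimes\nabla\psi .
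\end{equation}
This cancellation is a dual form of the integration by parts that trades $\nabla v$ for $Ev$ in \cite{BF,BGM}. Our observation is that the correction in \eqref{formal} is an infinitesimal rotation of the stress. If \eqref{formal} is applied to the convolution of $\sigma$ with a suitable truncated Newtonian kernel and the result is added to $\sigma$, one gets, up to second order, an average of values of $\sigma$ rotated in opposite directions. This field is almost admissible, and it can be used directly in the weak flow rule.
\medskip

Section~\ref{sec:prel} contains the facts on convex sets that we need and the construction of the test field. Sections~\ref{sec:dyn} and~\ref{sec:qs} treat the dynamic and quasi-static models. Section~\ref{sec:ex} contains the counterexamples. A geometric property of polytopes is proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

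\subsection{Notation}
Repeated indices are summed. Matrices carry the Frobenius product, $\theta_D$ is the deviatoric part of $\theta$, and
\[
a\odot b:=\tfrac12(a\otimes b+b\otimes a),\qquad a\wedge b:=a\otimes b-b\otimes a .
\]
The letter $W$ always denotes a skew-symmetric matrix. For $\theta\in\Mn$ we set $[W,\theta]:=W\theta-\theta W\in\MD$ and $\theta^W:=e^W\theta e^{-W}$. Taylor's formula gives
\begin{equation}\label{taylor}
|[W,\theta]|\le2|W||\theta|,\qquad|\theta^W-\theta|\le2|W||\theta|,\qquad|\theta^W-\theta-[W,\theta]|\le2|W|^2|\theta| .
\end{equation}

We write $\|\cdot\|$ for the $L^2$ norm and $\delta_hz:=z(\cdot+h)-z$. Target spaces are omitted, and $H_{\Div}$ is the space of $\theta\in L^2(\Om;\Mn)$ with $\Div\theta\in L^2$. For $0<s\le1$, we say that $z\in N^s_{loc}(\Om)$ if $\|\delta_hz\|_{L^2(U)}=O(|h|^s)$ as $h\to0$ for every $U\subset\subset\Om$. This is the local Besov space $B^s_{2,\infty}$ if $s<1$, and $H^1_{loc}$ if $s=1$. For the space $BD(\Om)$, its embedding in $L^{n/(n-1)}$ and its Green formula we refer to \cite{T}.

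\subsection{Some results concerning convex sets and rotations}
Throughout, $\K\subset\Mn$ is closed and convex, and $0\in\K$. If $\K$ is cylindrical, we fix $r_K,R_K>0$ with $B(0,r_K)\subset K\subset B(0,R_K)$. By convexity, for $\kappa>0$,
\begin{equation}\label{dilate}
d(\theta)\le\kappa r_K\quad\Longrightarrow\quad\theta\in(1+\kappa)\K .
\end{equation}
For $p\in\MD$ let $H(p):=\max_{\sigma\in K}\sigma\cdot p$, and let $F(p)$ be the face of $K$ where the maximum is attained. Given $q\ge2$, we call $K$ \emph{$q$-convex} if there is $c>0$ such that
\[
(\sigma-\tau)\cdot p\ge c|\sigma-\tau|^q\qquad\text{whenever }|p|=1,\ \sigma\in F(p),\ \tau\in K .
\]
The $2$-convex (or strongly convex) sets are those contained, at each boundary point and for each normal, in a tangent ball of fixed radius. By Blaschke's rolling theorem they include the sets of \cite{BGM}.

\begin{lemma}\label{lem:omega}
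Let $\K$ be cylindrical and let $\omega$ be given by \eqref{omega}.
\begin{itemize}
\item[(a)] For all $r,\lambda>0$ we have $\omega(r)\le r^2+2R_Kr$ and $\omega(\lambda r)\le(1+\lambda)^2\omega(r)$. Moreover, \eqref{R} holds if and only if $\omega(r)\le Cr^2$ for $r\le1$.
\item[(b)] If $K$ is $q$-convex, then $\omega(r)\le Cr^{q/(q-1)}$ for $r\le1$.
\item[(c)] Let $k$ be a positive $C^2$ function on the manifold of orthonormal pairs $(a,\xi)$. Then the anisotropic Tresca set $\K=\{\sigma:\ \sigma a\cdot\xi\le k(a,\xi)\text{ for all }(a,\xi)\}$ satisfies \eqref{R}.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{omega} and \eqref{R} it is enough to take $\sigma,\tau\in K$. Together with \eqref{taylor}, this gives the first and last assertions of (a). Since $d(\theta)=\sup\{\theta\cdot p-H(p):p\in\MD,\ |p|\le1\}$,
\begin{equation}\label{dual}
\omega(r)=r^2+\tfrac12\sup\big\{H(p^W)+H(p^{-W})-2H(p):\ |p|\le1,\ |W|\le r\big\}.
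\end{equation}
For an integer $N\ge1$ and $H_i:=H(p^{iW})$ we have
\[
H_N+H_{-N}-2H_0=\sum_{|i|<N}(N-|i|)(H_{i+1}+H_{i-1}-2H_i).
\]
The weights add up to $N^2$, so $\omega(Nr)\le N^2\omega(r)$. As $\omega$ is nondecreasing, (a) follows.

Point (b) is the classical duality between uniform convexity and uniform smoothness. Let $|p|=1$, $\sigma\in F(p)$ and $z\in\MD$. For $\tau\in K$, Young's inequality gives
\[
(\tau-\sigma)\cdot(p+z)\le-c|\tau-\sigma|^q+|\tau-\sigma||z|\le C|z|^{q/(q-1)} .
\]
Hence $H(p+z)\le H(p)+\sigma\cdot z+C|z|^{q/(q-1)}$. We add these inequalities for $z=p^{\pm W}-p$ and use \eqref{taylor} and \eqref{dual}.

In case (c), for $\sigma,\tau\in\K$,
\[
M_W(\sigma,\tau)a\cdot\xi\le\tfrac12k(e^{-W}a,e^{-W}\xi)+\tfrac12k(e^Wa,e^W\xi)\le(1+C|W|^2)\,k(a,\xi).
\]
Thus $M_W(\sigma,\tau)\in(1+C|W|^2)\K$, and its distance to $\K$ is at most $CR_K|W|^2$.
\end{proof}

\begin{lemma}\label{lem:zeta}
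Let $\sigma,\tau\in\K$, $\beta\in\R$, $r\ge\max\{|\beta|,|W|\}$, and
\[
\zeta:=\tfrac12\big(\sigma+\tau+\beta(\sigma-\tau)+[W,\sigma-\tau]\big).
\]
If $\K$ is cylindrical, then $d(\zeta)\le C\omega(r)$. If $\K$ satisfies \eqref{R}, then $d(\zeta)\le Cr^2(1+|\sigma|+|\tau|)$. The constant depends only on $\K$.
\end{lemma}

\begin{proof}
In the cylindrical case we may assume $\sigma,\tau\in K$, since hydrostatic parts change $\zeta$ by a multiple of $\Id$. If $r\ge\frac12$, then $d(\zeta)\le\frac32r|\sigma-\tau|\le3r^2|\sigma-\tau|$. If $r\le\frac12$, we write $\zeta$ as the midpoint of
\[
\tfrac12(\sigma+\tau)+\beta(\sigma-\tau)\in\K\qquad\text{and}\qquad\tfrac12(\sigma+\tau)+[W,\sigma-\tau].
\]
By \eqref{taylor} the second matrix is within $4r^2(|\sigma|+|\tau|)$ of $M_{2W}(\sigma,\tau)$. We conclude by the convexity of $d$, using $\omega(2r)\le9\omega(r)$ or \eqref{R}.
\end{proof}

\subsection{A nonlocal test field}\label{sec:test}
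Let $\Om$ be bounded and open, and let $U\subset\subset\Om$. Fix $\varphi_0\in C_c^\infty(\Om;[0,1])$ equal to $1$ near $\overline U$, and set
\[
\varphi:=\varphi_0^2,\qquad\psi:=\varphi^2,\qquad b:=\nabla\psi=2\varphi\nabla\varphi .
\]
Then $|b|\le C\varphi$, $|b|^2\le C\varphi\psi$ and $|D^2\psi|\le C\varphi$. Let $0<\e<\min\{1,\frac13{\rm dist}(\supp\varphi,\partial\Om)\}$. Constants never depend on $\e$, and functions on $\Om$ are extended by zero.

Let $s_n$ be the area of the unit sphere of $\R^n$. For $0<|h|<\e$ define
\[
\rho(h):=\frac{1}{\e s_n|h|^{n-1}},\qquad m(h):=(\e-|h|)\frac h{|h|},\qquad G(h):=\frac1{\e s_n}\int_{|h|}^\e\frac{\e-r}{r^{n-1}}\,dr,
\]
and let these functions vanish for $|h|\ge\e$. Then $\rho$ is an even probability density, $m$ is odd, $|m|\le\e$, and $\|G\|_{L^1}=\e^2/(6n)$. Moreover
\[
\nabla G=-\rho m=-\Big(1-\frac{|h|}\e\Big)_+\frac{h}{s_n|h|^n},
\]
so that $\Delta G$ equals $\rho$ minus the Dirac mass at $0$. Therefore, for $z\in L^2(\R^n)$,
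\[
D_kz:=\partial_k(G*z)=\int\rho(h)m_k(h)\,\delta_hz\,dh,\qquad\Lambda z:=\Delta(G*z)=\int\rho(h)\,\delta_hz\,dh .
\]
We set
\[
[z]^2:=\int\rho(h)\|\delta_hz\|^2\,dh,\qquad\|z\|_\e:=[\varphi z]+\e\|z\| .
\]
The operators $D_k$ are antisymmetric on $L^2$, and
\begin{equation}\label{form}
\|D_kz\|\le\e[z],\qquad[z]\le\e\|\nabla z\|,\qquad-\int\Lambda z\cdot z'\,dx=\frac12\iint\rho(h)\,\delta_hz\cdot\delta_hz'\,dx\,dh .
\end{equation}
Averaging $\|\delta_hz\|\le\|\delta_{h'}z\|+\|\delta_{h-h'}z\|$ over $h'\in B(h/2,\e/2)$, and using $\rho\ge c\e^{-n}$ in $B(0,\e)$, we also get
\begin{equation}\label{diff}
\|\delta_hz\|\le C[z]\qquad\text{for }|h|\le\e .
\end{equation}

For $\sigma\in L^2(\Om;\Mn)$ and $\Sigma:=G*\sigma$, the test field is
\begin{equation}\label{T}
\T\sigma:=\partial_k(\psi\partial_k\Sigma)+[b\wedge e_k,\partial_k\Sigma]=\psi\Lambda\sigma+b_kD_k\sigma+[b\wedge e_k,D_k\sigma].
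\end{equation}
It is linear in $\sigma$, belongs to $L^2(\Om;\Mn)$, and vanishes where $\psi=0$.

\begin{proposition}\label{prop:T}
Let $\sigma\in L^2(\Om;\Mn)$.
\begin{itemize}
\item[(a)] Assume that $\sigma\in\K$ a.e. If $\K$ is cylindrical, then $d(\sigma+\T\sigma)\le C\omega(\e)$ a.e. If \eqref{R} holds, then $d(\sigma+\T\sigma)\le C\e^2\varphi\,(1+\rho*|\sigma|)$ a.e.
\item[(b)] $\|\T\sigma-\varphi\Lambda(\varphi\sigma)\|\le C\e\|\sigma\|_\e$.
\item[(c)] Assume that $\Div\sigma\in L^2_{loc}(\Om)$, and let $Y:=G*\Div\sigma$ near $\supp\varphi$. Then
\begin{equation}\label{divT}
(\Div\T\sigma)_i=\psi\Delta Y_i+\big(2b_k\partial_kY_i+b_i\partial_kY_k-b_k\partial_iY_k\big)+\big(\partial_{ik}\psi\,Y_k+\Delta\psi\,Y_i\big)-\partial_{jk}\psi\,\partial_i\Sigma_{jk}.
\end{equation}
In particular $\T\sigma\in H_{\Div}$. If $\sigma\in H_{\Div}$ and $z\in L^2(\Om;\R^n)$, then
\[
\Big|\int z\cdot\Div\T\sigma\,dx-\int\Lambda(\varphi z)\cdot\varphi\Div\sigma\,dx\Big|\le C\e\big(\|z\|_\e\|\Div\sigma\|+\|z\|\,\|\sigma\|_\e\big).
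\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\psi(x)>0$. Since $\rho$ is even and $m$ is odd,
\[
\sigma(x)+\T\sigma(x)=(1-\psi(x))\sigma(x)+\psi(x)\int\rho(h)\zeta(h)\,dh .
\]
Here $\zeta(h)$ is the matrix of Lemma~\ref{lem:zeta} built from $\sigma(x+h)$ and $\sigma(x-h)$, with $\beta=b(x)\cdot m(h)/\psi(x)$ and $W=b(x)\wedge m(h)/\psi(x)$. We may take $r=2\e|b|/\psi\le C\e/\varphi$. Then $\psi r^2\le C\e^2\varphi$ and, by Lemma~\ref{lem:omega}(a),
\[
\psi\,\omega(r)\le\varphi^2(1+C/\varphi)^2\omega(\e)\le C\omega(\e).
\]
Both bounds follow from Lemma~\ref{lem:zeta} and Jensen's inequality.

(b) From $\varphi\delta_hz=\delta_h(\varphi z)-z(\cdot+h)\delta_h\varphi$ we get $\int\rho\|\varphi\delta_hz\|^2dh\le C\|z\|_\e^2$. Similarly $[b_kz]=2[\partial_k\varphi\,\varphi z]\le C\|z\|_\e$. Hence
\begin{equation}\label{comm1}
\|\varphi D_kz\|+\|D_l(b_kz)\|\le C\e\|z\|_\e .
\end{equation}
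Next, $|\Lambda\varphi|\le C\e^2$ because $\rho$ is even, and
\[
\Lambda(\varphi y)=\varphi\Lambda y+y\Lambda\varphi+\int\rho(h)\,\delta_h\varphi\,\delta_hy\,dh .
\]
We use this identity once with $y=z$, multiplied by $\varphi$, and once with $y=\varphi z$. This gives
\begin{equation}\label{comm2}
\|\psi\Lambda z-\varphi\Lambda(\varphi z)\|+\|\Lambda(\psi z)-\varphi\Lambda(\varphi z)\|\le C\e\|z\|_\e .
\end{equation}
Now (b) follows from \eqref{T}, \eqref{comm1}, \eqref{comm2} and $|b|\le C\varphi$.

(c) Near $\supp\varphi$ we have $Y=\Div\Sigma$, and
\[
(\T\sigma)_{ij}=\partial_k(\psi\partial_k\Sigma_{ij})+b_iY_j+b_jY_i-b_k\partial_i\Sigma_{jk}-b_k\partial_j\Sigma_{ik}.
\]
We apply $\partial_j$ in the sense of distributions. The first term gives $\partial_k(\psi\partial_kY_i)+\partial_k(b_j\partial_k\Sigma_{ij})$, and the second summand cancels the contribution $-\partial_j(b_k\partial_j\Sigma_{ik})$ of the last term. What remains is \eqref{divT}.

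Multiply \eqref{divT} by $z_i$ and integrate. The first term gives $\int\Lambda(\psi z)\cdot\Div\sigma\,dx$, to which \eqref{comm2} applies. The terms in the first bracket have the form
\[
\int z_ib_k\,D_l(\Div\sigma)_j\,dx=-\int D_l(b_kz_i)\,(\Div\sigma)_j\,dx,
\]
and are bounded by means of \eqref{comm1}. The second bracket contributes at most $C\e^2\|z\|\|\Div\sigma\|$, because $\|G\|_{L^1}\le\e^2$. The last term contributes at most $C\|z\|\sum_i\|\varphi D_i\sigma\|\le C\e\|z\|\|\sigma\|_\e$, because $|D^2\psi|\le C\varphi$.
\end{proof}

\section{The dynamical model}\label{sec:dyn}

\subsection{Setting of the problem}
We make the following assumptions.

\smallskip\noindent{\bf $(H_1)$ Material.} The tensor $\C:\Mn\to\Mn$ is symmetric and positive definite, and $\A:=\C^{-1}$. The set $\K$ is closed and convex and contains $0$.

\smallskip\noindent{\bf $(H_2)$ Reference configuration.} $\Om\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain.

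\smallskip\noindent{\bf $(H_3)$ Body force and initial data.} $f\in L^1(0,T;L^2(\Om))\cap L^1(0,T;H^1_{loc}(\Om))$, the initial data $\sigma_0,v_0$ belong to $L^2(\Om)\cap H^1_{loc}(\Om)$, and $\sigma_0\in\K$ a.e.

\begin{definition}\label{def:loc}
A \emph{local solution} is a pair $(\sigma,v)\in W^{1,1}(0,T;L^2\times L^2)$ with initial value $(\sigma_0,v_0)$ such that, for a.e.\ $t$, we have $\sigma\in\K$ a.e., $\dot v-\Div\sigma=f$, and
\begin{equation}\label{hill}
\langle\theta,\dot p\rangle:=-\int_\Om\theta\cdot\A\dot\sigma\,dx-\int_\Om v\cdot\Div\theta\,dx\le0
\end{equation}
for every $\theta\in H_{\Div}$ with compact support in $\Om$ such that $\sigma+\theta\in\K$ a.e.
\end{definition}

\begin{remark}\label{rem:flow}
Inequality \eqref{hill} is Hill's principle of maximum plastic work. It follows from the measure-theoretic flow rule of \cite{BGM,BL,DDM}, which in $\Om$ reads $\langle\chi\sigma,\dot p\rangle=\int\chi\,dH(\dot p)$ for all $\chi\in C_c^\infty(\Om)$. Indeed, take $\chi\ge0$ equal to $1$ on $\supp\theta$. Then $\chi\sigma+\theta\in\chi\K$, and the mollifications satisfy $(\chi\sigma+\theta)_\nu\in\chi_\nu\K$. Thus $\langle(\chi\sigma+\theta)_\nu,\dot p\rangle\le\int\chi_\nu\,dH(\dot p)$, and \eqref{hill} follows in the limit.
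\end{remark}

From now on we use the notation of Section~\ref{sec:test}.

\begin{lemma}\label{lem:energy}
Assume $(H_1)$--$(H_3)$. Let $(\sigma,v)\in W^{1,1}(0,T;L^2\times L^2)$ have initial value $(\sigma_0,v_0)$ and satisfy $\dot v-\Div\sigma=f$. Set
\[
\E:=\tfrac14[\varphi\A^{1/2}\sigma]^2+\tfrac14[\varphi v]^2,\qquad k:=1+\|\dot\sigma\|+\|\dot v\|+\|f\|+\|\nabla(\varphi f)\|\in L^1(0,T).
\]
Then $\E(0)\le C\e^2$ and, with the pairing defined in \eqref{hill},
\[
\dot\E\le\langle\T\sigma,\dot p\rangle+Ck\,(\e^2+\E)\qquad\text{a.e.\ in }(0,T).
\]
The constant depends on $(\sigma,v)$ only through the initial data and a bound for $\sup_t(\|\sigma\|+\|v\|)$.
\end{lemma}

\begin{proof}
By \eqref{form} we have $\E(0)\le C\e^2$ and
\[
\dot\E=-\int\varphi\Lambda(\varphi\sigma)\cdot\A\dot\sigma\,dx-\int\Lambda(\varphi v)\cdot\varphi\Div\sigma\,dx-\int\Lambda(\varphi v)\cdot\varphi f\,dx .
\]
The last term is at most $\e[\varphi v]\|\nabla(\varphi f)\|$. By Proposition~\ref{prop:T}(b),(c), the sum of the first two differs from $\langle\T\sigma,\dot p\rangle$ by at most $Ck\e(\|\sigma\|_\e+\|v\|_\e)$. Finally, $\e(\|\sigma\|_\e+\|v\|_\e)\le C(\e^2+\E)$.
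\end{proof}

\subsection{Arbitrary pressure-insensitive criteria}

\begin{theorem}[\bf Modulus of continuity]\label{thm:mod}
Assume $(H_1)$--$(H_3)$, let $\K$ be cylindrical, and let $(\sigma,v)$ be a local solution. For every $U\subset\subset\Om$ there is $C>0$ such that, for all small $h\in\R^n$,
\[
\sup_{t\in[0,T]}\big(\|\delta_h\sigma(t)\|^2_{L^2(U)}+\|\delta_hv(t)\|^2_{L^2(U)}\big)\le C\omega(|h|).
\]
In particular, uniformly in time, $\sigma$ and $v$ belong to $N^{1/2}_{loc}$ for every $K$, to $N^{q/(2q-2)}_{loc}$ if $K$ is $q$-convex, and to $H^1_{loc}$ if \eqref{R} holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:T}(a) and \eqref{dilate}, $\sigma+\T\sigma\in(1+\kappa)\K$ with $\kappa=C\omega(\e)$. Fix $\chi\in C_c^\infty(\Om;[0,1])$ equal to $1$ on $\supp\varphi$, and let
\[
\theta:=\frac{\T\sigma-\kappa\chi\sigma}{1+\kappa}.
\]
On $\supp\varphi$ we have $\sigma+\theta=(\sigma+\T\sigma)/(1+\kappa)\in\K$. Elsewhere $\sigma+\theta$ lies on the segment from $0$ to $\sigma$. Hence $\theta$ is admissible in \eqref{hill}, and
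\begin{equation}\label{keyineq}
\langle\T\sigma,\dot p\rangle\le\kappa\langle\chi\sigma,\dot p\rangle\le Ck\,\omega(\e).
\end{equation}
Since $\e^2\le\omega(\e)$, Lemma~\ref{lem:energy} and Gronwall's lemma give $\E\le C\omega(\e)$ on $[0,T]$. We conclude by \eqref{diff} with $\e=|h|$. The last assertions follow from Lemma~\ref{lem:omega}.
\end{proof}

\subsection{Strong solutions for general closed convex sets}
If $\K$ is not cylindrical, the error in Proposition~\ref{prop:T}(a) may be unbounded, and we need $\dot p$ to be square integrable. We therefore work with a viscoplastic approximation of a boundary value problem.

\smallskip\noindent{\bf $(H_4)$ Boundary data.} $\Gamma_D\subset\partial\Om$ is relatively open, $\mathcal V:=\{z\in H^1(\Om;\R^n):z=0\text{ on }\Gamma_D\}$, and
\[
w\in W^{2,1}(0,T;H^1)\cap W^{3,1}(0,T;L^2),\quad f\in W^{1,1}(0,T;L^2),\quad\sigma_0\in H_{\Div},\quad v_0-\dot w(0)\in\mathcal V .
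\]
Let $\mathcal S$ be the space of $\theta\in H_{\Div}$ such that $\int_\Om(\theta\cdot Ez+z\cdot\Div\theta)\,dx=0$ for all $z\in\mathcal V$. The pairing \eqref{hill} extends to $\theta\in\mathcal S$ by
\[
\langle\theta,\dot p\rangle:=\int_\Om\theta\cdot(E\dot w-\A\dot\sigma)\,dx+\int_\Om(\dot w-v)\cdot\Div\theta\,dx .
\]
A \emph{solution} is a local solution such that, for a.e.\ $t$, we have $\sigma-\sigma_0\in\mathcal S$ and
\begin{equation}\label{VI}
\langle\theta,\dot p\rangle\le0\qquad\text{for all }\theta\in\mathcal S\text{ with }\sigma+\theta\in\K\text{ a.e.}
\end{equation}
Thus the displacement $w$ is prescribed on $\Gamma_D$ in the relaxed sense, and the traction on the rest of the boundary does not depend on time.

\begin{theorem}[\bf Strong evolutions]\label{thm:H1}
Under $(H_1)$--$(H_4)$ there is a unique solution, and it belongs to $W^{1,\infty}(0,T;L^2\times L^2)$. If $\K$ satisfies \eqref{R}, then
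\[
\sigma,v\in L^\infty(0,T;H^1_{loc}(\Om)),\qquad\dot p:=Ev-\A\dot\sigma\in L^\infty(0,T;L^2_{loc}(\Om)),
\]
and \eqref{sys} holds a.e.\ in $\Om\times(0,T)$.
\end{theorem}

\begin{proof}
The first two steps are classical (see \cite[Chapter V]{DL}). We include them because the third step uses the approximation.

\smallskip\noindent{\bf Step 1: Perzyna approximation.}
Let $\Pi$ be the projection onto $\K$ and let $\alpha>0$. Consider
\[
\A\dot\sigma_\alpha+\mu_\alpha=Ev_\alpha,\qquad\dot v_\alpha-\Div\sigma_\alpha=f,\qquad\mu_\alpha:=\frac{\sigma_\alpha-\Pi\sigma_\alpha}\alpha,
\]
with initial value $(\sigma_0,v_0)$ and $X:=(\sigma_\alpha-\sigma_0,v_\alpha-\dot w)\in\mathcal S\times\mathcal V$. Give $L^2\times L^2$ the squared norm $\int(\A\theta\cdot\theta+|z|^2)\,dx$. The problem takes the form $\dot X+\mathcal BX+\mathcal N(X)=\mathcal F$, where
\[
\mathcal B(\theta,z):=(-\C Ez,-\Div\theta),\quad\mathcal N(X):=(\C\mu_\alpha,0),\quad\mathcal F:=(\C E\dot w,\ f+\Div\sigma_0-\ddot w).
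\]
By Korn's inequality $E$ is closed on $\mathcal V$, and its adjoint is $-\Div$ on $\mathcal S$. So $\mathcal B$ is skew-adjoint. The map $\mathcal N$ is monotone and Lipschitz, hence $\mathcal B+\mathcal N$ is maximal monotone. Also $\mathcal N(X(0))=0$ and $\mathcal F$ is $W^{1,1}$ in time. By \cite[Proposition 3.3]{Br} there is a Lipschitz solution, and the norm of $\dot X$ is at most that of $\mathcal F(0)-\mathcal BX(0)$ plus the variation of $\mathcal F$.

Testing the equation with $X$ then bounds $\int\mu_\alpha\cdot(\sigma_\alpha-\sigma_0)\,dx$. This integral is at least $\alpha\|\mu_\alpha\|^2$, since $\mu_\alpha\in N_\K(\Pi\sigma_\alpha)$ and $\sigma_0\in\K$. Thus, for a.e.\ $t$ and uniformly in $\alpha$,
\begin{equation}\label{apriori}
\|\sigma_\alpha\|+\|v_\alpha\|+\|\dot\sigma_\alpha\|+\|\dot v_\alpha\|+\alpha\|\mu_\alpha\|^2\le C .
\end{equation}

\smallskip\noindent{\bf Step 2: Existence and uniqueness.}
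Along a sequence $\alpha\to0$, $(\sigma_\alpha,v_\alpha)$ converges to some $(\sigma,v)$ weakly* in $W^{1,\infty}(0,T;L^2\times L^2)$, and weakly in $L^2$ at every time. The limit satisfies the equation of motion and $\sigma-\sigma_0\in\mathcal S$. Moreover $\sigma\in\K$, because $\|d(\sigma_\alpha)\|^2\le C\alpha$.

If $\tau\in\sigma_0+L^2(0,T;\mathcal S)$ has values in $\K$, then $(\tau-\sigma_\alpha)\cdot\mu_\alpha\le0$, so that
\[
\int_0^T\!\!\int_\Om\big((\tau-\sigma_\alpha)\cdot(E\dot w-\A\dot\sigma_\alpha)+(\dot w-v_\alpha)\cdot(\Div\tau+f-\dot v_\alpha)\big)\,dx\,dt\le0 .
\]
The quadratic terms add up to the energy at time $T$ minus the initial energy. By lower semicontinuity, $\int_0^T\langle\tau-\sigma,\dot p\rangle\,dt\le0$. We take $\tau$ equal to a fixed admissible stress on a time interval and to $\sigma$ elsewhere. Since $H_{\Div}$ is separable, this gives \eqref{VI}.

If $(\sigma',v')$ is another solution, we add the two inequalities \eqref{VI} with $\theta=\pm(\sigma'-\sigma)$. This shows that $\|\A^{1/2}(\sigma-\sigma')\|^2+\|v-v'\|^2$ is nonincreasing, hence zero.

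\smallskip\noindent{\bf Step 3: Uniform $H^1$ bounds.}
Assume \eqref{R}, and write $\sigma_\alpha=\pi_\alpha+\alpha\mu_\alpha$ with $\pi_\alpha:=\Pi\sigma_\alpha$. Note that $|\pi_\alpha|\le|\sigma_\alpha|$. Since $v_\alpha\in H^1$, the pairing in Lemma~\ref{lem:energy} equals
\[
\int\T\sigma_\alpha\cdot\mu_\alpha\,dx=\int\T\pi_\alpha\cdot\mu_\alpha\,dx+\alpha\int\T\mu_\alpha\cdot\mu_\alpha\,dx .
\]
Normality gives $\theta\cdot\mu_\alpha\le d(\pi_\alpha+\theta)|\mu_\alpha|$ for every $\theta\in\Mn$. By Proposition~\ref{prop:T}(a) and \eqref{apriori}, the first term on the right is at most $C\e^2\|\varphi\mu_\alpha\|$. By Proposition~\ref{prop:T}(b), \eqref{form} and Young's inequality,
\[
\int\T\mu_\alpha\cdot\mu_\alpha\,dx\le-\tfrac12[\varphi\mu_\alpha]^2+C\e\big([\varphi\mu_\alpha]+\e\|\mu_\alpha\|\big)\|\mu_\alpha\|\le C\e^2\|\mu_\alpha\|^2 .
\]
So the second term is at most $C\e^2$, again by \eqref{apriori}.

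Let $Q_\alpha:=\sup_t\|\nabla(\varphi v_\alpha)(t)\|$, which is finite by Korn's inequality. From $\mu_\alpha=Ev_\alpha-\A\dot\sigma_\alpha$ we get $\|\varphi\mu_\alpha\|\le C(1+Q_\alpha)$. Lemma~\ref{lem:energy} and Gronwall's lemma yield $\E\le C\e^2(1+Q_\alpha)$, with $C$ independent of $\alpha$ and $\e$. We use \eqref{diff} and let $\e\to0$ to obtain
\[
\sup_t\big(\|\nabla(\varphi\sigma_\alpha)\|^2+\|\nabla(\varphi v_\alpha)\|^2\big)\le C(1+Q_\alpha).
\]
Hence $Q_\alpha\le C$, and the bound passes to the limit.

Finally, take $\theta=\chi(\tau-\sigma)$ in \eqref{hill}, where $\chi\in C_c^\infty(\Om;[0,1])$ and $\tau$ runs over a countable dense subset of $\K$. Integrating by parts gives $(\tau-\sigma)\cdot\dot p\le0$ a.e., that is, $\dot p\in N_\K(\sigma)$.
\end{proof}

\section{The quasi-static model}\label{sec:qs}

Let $\K$ be cylindrical. A \emph{quasi-static local solution} is a pair with $\sigma\in W^{1,1}(0,T;L^2)$ and $v(t)\in BD(\Om)$, $\|v\|_{BD}\in L^1(0,T)$, with the following properties for a.e.\ $t$. First,
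\[
\sigma\in\K,\qquad-\Div\sigma=f,\qquad\Div v={\rm tr}(\A\dot\sigma).
\]
Second, \eqref{hill} holds for all compactly supported $\theta\in L^2$ with $\Div\theta\in L^n$ and $\sigma+\theta\in\K$. By the argument of Remark~\ref{rem:flow}, the evolutions of \cite{DDM,BGM} are of this kind.

\begin{theorem}[\bf Regularity of the stress in every dimension]\label{thm:qs}
Assume $(H_1)$ and $(H_2)$, and let $\K$ be cylindrical. Let $(\sigma,v)$ be a quasi-static local solution with $\sigma(0)\in H^1_{loc}(\Om)$ and $f\in L^\infty(0,T;W^{1,\infty}_{loc}(\Om))$. Then, for $U\subset\subset\Om$ and small $h$,
\[
\sup_{t\in[0,T]}\|\delta_h\sigma(t)\|^2_{L^2(U)}\le C\omega(|h|).
\]
In particular $\sigma\in L^\infty(0,T;H^1_{loc}(\Om))$ if \eqref{R} holds.
\end{theorem}

\begin{proof}
By Ne\v cas' theorem \cite{Ne}, a function on a ball with gradient in $W^{-1,n}$ belongs to $L^n$, and its $L^n$ distance to its mean is controlled by that norm of the gradient. Since $\frac1n\nabla{\rm tr}\,\sigma=-f-\Div\sigma_D$ and $|\sigma_D|\le R_K$, we get $\sigma\in L^\infty(0,T;L^n_{loc})$. By \eqref{divT}, the field $\theta$ in the proof of Theorem~\ref{thm:mod} is then admissible. So \eqref{keyineq} holds with $k:=\|\dot\sigma\|+\|v\|_{BD}$.

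We claim that
\begin{equation}\label{qsdiv}
\Big|\int v\cdot\Div\T\sigma\,dx\Big|\le C\e^2k .
\end{equation}
Near $\supp\varphi$, the field $Y=-G*f$ is $C^2$ with $|Y|+|\nabla Y|\le C\e^2$, and $\Sigma$ is $W^{1,n}$ with $\|\Sigma\|_{L^n}\le C\e^2$. This takes care of the two brackets in \eqref{divT}. For the first term we use $\Delta Y=\Div(2EY-(\Div Y)\Id)$, which gives
\[
\Big|\int\psi v\cdot\Delta Y\,dx\Big|=\Big|\int\big(2EY-(\Div Y)\Id\big)\cdot dE(\psi v)\Big|\le C\e^2\|v\|_{BD}.
\]
For the last term,
\[
\Big|\int v_i\,\partial_{jk}\psi\,\partial_i\Sigma_{jk}\,dx\Big|=\Big|\int\Sigma_{jk}\big(\partial_{jk}\psi\,{\rm tr}(\A\dot\sigma)+v\cdot\nabla\partial_{jk}\psi\big)dx\Big|\le C\e^2\big(\|\dot\sigma\|+\|v\|_{L^{n/(n-1)}}\big).
\]
This proves \eqref{qsdiv}.

Let $\E:=\frac14[\varphi\A^{1/2}\sigma]^2$. By \eqref{form}, Proposition~\ref{prop:T}(b), \eqref{keyineq} and \eqref{qsdiv},
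\[
\dot\E\le\langle\T\sigma,\dot p\rangle+\int v\cdot\Div\T\sigma\,dx+C\e\|\sigma\|_\e\|\dot\sigma\|\le Ck\,(\omega(\e)+\E).
\]
Gronwall's lemma and \eqref{diff} conclude the proof.
\end{proof}

\section{Examples}\label{sec:ex}

We return to the dynamic problem, with $\K$ cylindrical, $T=1$ and $\Gamma_D=\partial\Om$, so that $\mathcal S=H_{\Div}$. In both constructions a wave enters from the boundary and travels along slip surfaces. In rigid plasticity it is known that flat parts of an anisotropic yield surface allow stress jumps across slip lines; see Rice \cite{Ri}.

\subsection{An interior jump from smooth data}

\begin{proposition}\label{prop:jump}
Let $n\ge2$ and $\C=\Id$. There are $K$ and $\Om$ with $C^\infty$ boundary, and data $\sigma_0,v_0,f,w$ that are $C^\infty$ up to the boundary, such that $\sigma(t)$ and $v(t)$ jump across a hypersurface inside $\Om$ for every $t\in(0,1]$. In particular they do not belong to $H^{1/2}_{loc}(\Om)$.
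\end{proposition}

\begin{proof}
Let $D:=(e_n\otimes e_n)_D$, let $\Phi\ge0$ be a smooth convex function vanishing exactly on $[-1,1]$, and set
\[
K:=\{\theta+sD:\ \theta\in\MD,\ \theta\cdot D=0,\ |\theta|^2+\Phi(s)\le1\}.
\]
For $x=(x',z)\in\R^{n-1}\times\R$ let $y:=|x'|-10n$ and $\xi:=\nabla y$. Take $\Om:=\{1<y^2+z^2<9\}$, keeping one component if $n=2$. Set $\sigma_0:=\sqrt2\,\xi\odot e_n$ and $f:=-\Div\sigma_0$. Then $\sigma_0+sD\in F(\xi\odot e_n)$ for $|s|\le1$.

Let $\beta,g:\R\to[0,1]$ be smooth and nondecreasing. We require that $\beta=0$ on $(-\infty,\frac14]$, that $\beta=1$ on $[\frac12,\infty)$, and that $g$ vanish exactly on $(-\infty,0]$. Let $\lambda:=\max\beta'$ and
\[
u:={\bf 1}_{\{0<y<1\}}\,\beta(y)\,g\big(t+\sqrt{1-y^2}-|z|\big),
\]
\[
\sigma:=\sigma_0+{\rm sign}(z)\,u\,e_n\otimes e_n,\qquad v:=(\lambda y-u)e_n .
\]
Then $\sigma\in\K$, $u(0)=0$ in $\Om$, and $u(t)\in BV(\Om)$ jumps across $\{y=1,\ 0<|z|<t\}$.

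For $t\le1$, the trace of $u$ is $\beta(y)g(t)$ on the inner boundary and $0$ on the outer one. So $v$ has the same trace as the smooth field $\dot w:=(\lambda y-\chi\beta(y)g(t))e_n$, where $\chi$ is smooth, equal to $1$ near the inner boundary and to $0$ near the outer one.

Since $\partial_zu=-{\rm sign}(z)\dot u$ in $\Om$, the equation of motion holds and
\[
\dot p=Ev-\dot\sigma=(\lambda-\partial_yu)\,\xi\odot e_n .
\]
The measure $\lambda-\partial_yu$ is nonnegative, because $\sqrt{1-y^2}$ decreases on $(0,1)$ and $u$ jumps downwards at $y=1$. Green's formula then gives $\langle\sigma_0,\dot p\rangle=H(\dot p)(\Om)$. Next,
\[
\langle\sigma-\sigma_0,\dot p\rangle=\int_\Om\partial_z\big({\rm sign}(z)\,u\,(\dot w_n-v_n)\big)\,dx=0,
\]
as one sees by integrating along vertical chords of $\Om$. Finally, the convexity inequality for the Dirichlet problem \cite[Proposition 3.1]{BL} states that $\langle\tau,\dot p\rangle\le H(\dot p)(\overline\Om)$ for every $\tau\in H_{\Div}$ with values in $\K$. Here the boundary part $(\dot w-v)\odot\nu\,\mathcal H^{n-1}$ of $\dot p$ vanishes. Hence \eqref{VI} holds, and $(\sigma,v)$ is the solution.
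\end{proof}

\subsection{A necessary condition}
We call a triple of unit vectors $(a,\xi,\eta)$ with $a\perp\xi$ and $\eta\perp\xi$ an \emph{exceptional wave} if its stress $\tau:=\C(a\odot\eta)$ satisfies
\begin{equation}\label{wave}
\tau\xi=0,\qquad\tau\eta=a,\qquad\text{and}\qquad|\theta\eta|^2\le\A\theta\cdot\theta\quad\text{for all }\theta\in\Mn .
\end{equation}
This is a fastest elastic plane wave in the direction $\eta$. It has speed $1$ and polarization $a$, and it exerts no traction on the planes orthogonal to $\xi$. The name is borrowed from the theory of surface waves \cite{CS}. Exceptional waves form a compact set. If $\C=\Id$, then $(a,\xi,a)$ is exceptional for every orthonormal pair, with $\tau=a\otimes a$.

\begin{theorem}[\bf Loss of regularity]\label{thm:nec}
Let $n\ge2$, $s\in(\frac12,1]$ and $q:=\frac{2s}{2s-1}$. Suppose that there are exceptional waves $(a_j,\xi_j,\eta_j)$ with stresses $\tau_j$, points $\sigma_j\in F(a_j\odot\xi_j)$, and nonzero numbers $\ell_j\to0$ such that
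\begin{equation}\label{flat}
d(\sigma_j+\ell_j\tau_j)=o(|\ell_j|^q).
\end{equation}
Then in the unit ball $\Om$ there are data $\sigma_0,v_0\in C^\infty(\overline\Om)$, $f=-\Div\sigma_0$ and $w\in C^\infty([0,1];H^1(\Om))$, satisfying $(H_3)$ and $(H_4)$, for which neither $\sigma(1)$ nor $v(1)$ belongs to $N^s_{loc}(\Om)$.
\end{theorem}

\begin{proof}
We superpose sawtooth waves that solve the problem up to a small violation of the constraint. The finer waves travel ahead of the coarser ones, so the errors caused by the latter cannot reach them.

\smallskip\noindent{\bf Step 1: Parameters and profiles.}
For $j\ge1$ set
\[
r_j:=16^{-j},\qquad\lambda_j:=r_j^{\,j},\qquad h_j:=\big(r_j^n\lambda_j|\ell_j|/j\big)^{q-1}.
\]
Since $(q-1)(2s-1)=1$,
\begin{equation}\label{hj}
r_j^n\lambda_j|\ell_j|\,h_j=j\,h_j^{2s},\qquad h_j^{2s}=(r_j^n\lambda_j/j)^q|\ell_j|^q .
\end{equation}
We pass to a subsequence of the given waves, points and numbers, and relabel it. We may then assume that $(a_j,\xi_j,\eta_j,\sigma_j)\to(a,\xi,\eta,\sigma_\infty)$, that $|\ell_j|$ and $h_j$ decrease, and that
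\begin{equation}\label{subseq}
\begin{gathered}
|\xi_j-\xi|+|\eta_j-\eta|\le r_j/2,\qquad|\sigma_j-\sigma_\infty|\le r_K\lambda_j,\qquad|\ell_j|\le r_j\lambda_j/2,\\
|\ell_j|(1+|\log h_j|)\le\lambda_j^2,\qquad d(\sigma_j+\ell_j\tau_j)\le h_j^{2s}.
\end{gathered}
\end{equation}
Indeed, for fixed $j$ each condition holds for all late enough terms of a convergent subsequence. The slabs $S_j:=\{x\in\Om:2r_j\le x\cdot\xi_j\le7r_j\}$ lie in $\{r_j<x\cdot\xi<8r_j\}$, so they are disjoint.

Let $Z_j:\R\to\R$ be continuous and piecewise affine, and vanish except on $N_j:=\lceil r_j\lambda_j/(2|\ell_j|)\rceil$ consecutive teeth starting at $3r_j$. On each tooth it goes from $0$ to $-\ell_j$ and back. The increasing piece has length $2h_j$, and the decreasing piece has slope $-\lambda_j$. Since $2h_j\le|\ell_j|/\lambda_j$ and $N_j\le r_j\lambda_j/|\ell_j|$,
\[
\supp Z_j\subset[3r_j,5r_j],\qquad Z_j'\ge-\lambda_j,\qquad\|Z_j'\|_{L^1}\le2r_j\lambda_j\le1 .
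\]
For $y\in\R$ we have $\|\delta_yZ_j\|^2\le\|\delta_yZ_j\|_{L^\infty}\|\delta_yZ_j\|_{L^1}\le|\ell_j|\min\{1,|y|/h_j\}\,|y|$. Integrating against $y^{-2}dy$ on $(-1,1)$ and using \eqref{subseq}, we get $\|Z_j\|_{H^{1/2}(\R)}\le C\lambda_j$.

Extend $Z_j$ to $\zeta_j\in H^1(\R\times(0,\infty))$, with norm at most $C\lambda_j$ and support in $[-\frac12,\frac12]\times[0,\frac14]$. The map $x\mapsto(x\cdot\xi_j,1-|x|)$ is a submersion on the preimage of this rectangle, uniformly in $j$. Hence $\widehat Z_j(x):=\zeta_j(x\cdot\xi_j,1-|x|)$ satisfies $\|\widehat Z_j\|_{H^1(\Om)}\le C\lambda_j$ and has trace $Z_j(x\cdot\xi_j)$ on $\partial\Om$.

\smallskip\noindent{\bf Step 2: The data and an approximate solution.}
Let $\sigma_0(x):=\Theta(x\cdot\xi)$, where $\Theta:\R\to K$ equals $\sigma_\infty$ on $(-\infty,0]$, $\sigma_j$ on $[r_j,8r_j]$, and $\sigma_1$ on $[r_1,\infty)$. On $[8r_{j+1},r_j]=[r_j/2,r_j]$ it runs along the segment from $\sigma_{j+1}$ to $\sigma_j$, following a rescaled fixed smooth step function.

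Let $\Xi$ be smooth and nondecreasing, with $\supp\Xi'\subset[2,7]$ and $\Xi'=1$ on $[3,5]$. Let $g:\R\to[0,1]$ be smooth, with $g=0$ on $(-\infty,1]$ and $g=1$ on $[4,\infty)$. Define
\[
g_j(t,x):=g\Big(\frac{t-1-x\cdot\eta_j}{r_j}\Big),\qquad v_0:=\sum_j\lambda_jr_j\,\Xi\Big(\frac{x\cdot\xi_j}{r_j}\Big)a_j,\qquad\dot w:=v_0+\sum_j\widehat Z_j\,g_j\,a_j,
\]
with $w(0)=0$, and let $f:=-\Div\sigma_0$. These data have the stated regularity, because $\sum_j\lambda_jr_j^{-k}<\infty$ for every $k$. Also $g_j(0,\cdot)=0$ in $\Om$, so $\dot w(0)=v_0$. Let $(\sigma,v)$ be the solution given by Theorem~\ref{thm:H1}, and set
\[
u_j:=Z_j(x\cdot\xi_j)\,g_j,\qquad\tilde\sigma:=\sigma_0-\sum_ju_j\tau_j,\qquad\tilde v:=v_0+\sum_ju_ja_j .
\]
Both series converge in $C^1([0,1];L^\infty)$. By \eqref{wave}, $\dot{\tilde v}-\Div\tilde\sigma=f$ and
\[
\tilde\mu:=E\tilde v-\A\dot{\tilde\sigma}=\sum_j\Big(\lambda_j\Xi'\Big(\frac{x\cdot\xi_j}{r_j}\Big)+Z_j'(x\cdot\xi_j)\,g_j\Big)\,a_j\odot\xi_j .
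\]
This series converges in $L^1(\Om;\MD)$. Its $j$th coefficient is nonnegative and vanishes outside $S_j$. In $S_j$ we have $\tilde\sigma=\sigma_j-u_j\tau_j$, where $-u_j$ lies between $0$ and $\ell_j$, and $\tau_j\cdot(a_j\odot\xi_j)=0$. Therefore
\begin{equation}\label{approx}
\tilde\sigma\cdot\tilde\mu=H(\tilde\mu)\ \text{ in }\Om,\qquad d(\tilde\sigma)\le h_j^{2s}\ \text{ in }S_j,\qquad\tilde\sigma\in\K\ \text{ where all the }u_j\text{ vanish}.
\end{equation}
For $\theta\in H_{\Div}$ with bounded deviatoric part we also have
\begin{equation}\label{green}
\int_\Om\theta\cdot\tilde\mu\,dx=\int_\Om\theta\cdot(E\dot w-\A\dot{\tilde\sigma})\,dx+\int_\Om(\dot w-\tilde v)\cdot\Div\theta\,dx .
\end{equation}
Indeed, if the series are truncated then $\dot w-\tilde v\in H^1_0$ and \eqref{green} is an integration by parts, and every term passes to the limit.

\smallskip\noindent{\bf Step 3: Comparison near the wave front.}
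We use a localized energy estimate, as in the proof of finite propagation speed in \cite{BMi}. Let $\hat\sigma:=\sigma-\tilde\sigma$ and $\hat v:=v-\tilde v$. Fix $j$ and let $\phi:=\gamma(t-1-x\cdot\eta)$, where $\gamma$ is smooth and nonincreasing, equal to $1$ on $(-\infty,7r_j]$ and to $0$ on $[8r_j,\infty)$.

If $i<j$ and $\phi>0$, then $t-1-x\cdot\eta_i\le8r_j+r_i/2\le r_i$, so $u_i=0$. By \eqref{approx} and the convexity of $d$, we get $d(\sigma-\phi\hat\sigma)\le h_j^{2s}$. With $\kappa:=h_j^{2s}/r_K$, \eqref{dilate} shows that $\theta=-(\phi\hat\sigma+\kappa\sigma)/(1+\kappa)$ is admissible in \eqref{VI}. Hence
\[
-\langle\phi\hat\sigma,\dot p\rangle\le\kappa\langle\sigma,\dot p\rangle\le Ch_j^{2s},
\]
with $C$ independent of $j$ and $t$. On the other hand, $\int\phi\hat\sigma\cdot\tilde\mu\,dx\le0$ by \eqref{approx}. We add the two inequalities and use \eqref{green} to find
\[
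\int_\Om\big(\phi\hat\sigma\cdot\A\dot{\hat\sigma}+\hat v\cdot\Div(\phi\hat\sigma)\big)\,dx\le Ch_j^{2s}.
\]
Let $e:=\A\hat\sigma\cdot\hat\sigma+|\hat v|^2$. Since $\Div\hat\sigma=\dot{\hat v}$, this reads
\[
\frac{d}{dt}\int_\Om\phi\,e\,dx\le2Ch_j^{2s}+\int_\Om\gamma'\,(e+2\hat v\cdot\hat\sigma\eta)\,dx .
\]
The last integral is nonpositive, because the inequality in \eqref{wave} holds for $\eta$. As $e(0)=0$,
\begin{equation}\label{noise}
\int_{\Om\cap\{-x\cdot\eta\le7r_j\}}\big(|\hat\sigma(1)|^2+|\hat v(1)|^2\big)\,dx\le Ch_j^{2s}.
\end{equation}

\smallskip\noindent{\bf Step 4: Conclusion.}
Let $A_j$ be the set of points $y\xi_j-6r_j\eta_j+x'$, where $y$ lies in the first half of an increasing piece of $Z_j$, $x'\perp\xi_j$ and $|x'|<r_j/2$. Both $A_j$ and $A_j+h_j\xi_j$ lie in $S_j\cap B(0,12r_j)$ and in the domain of integration of \eqref{noise}, and $g_j(1,\cdot)=1$ on them.

Since $|\tau_j|\ge|\tau_j\eta_j|=1$, both $|\delta_{h_j\xi_j}\tilde\sigma(1)|$ and $|\delta_{h_j\xi_j}\tilde v(1)|$ are at least $|\ell_j|/2$ on $A_j$. The measure of $A_j$ is $c\,r_j^{n-1}N_jh_j\ge c\,r_j^n\lambda_jh_j/(2|\ell_j|)$. By \eqref{hj} and \eqref{noise},
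\[
\|\delta_{h_j\xi_j}\sigma(1)\|_{L^2(A_j)}\ge(c'\sqrt j-C)\,h_j^s,
\]
and the same holds for $v(1)$. Letting $j\to\infty$ proves the theorem.
\end{proof}

\begin{remark}
The data of both constructions also satisfy the assumptions $(H_4)$--$(H_6)$ of \cite{BGM}. For the safe load condition one needs a potential with the same divergence as $\sigma_0$ and deviatoric part uniformly smaller than $r_K$. One can take $\sigma_0-\sigma_\infty$ in Theorem~\ref{thm:nec}. In Proposition~\ref{prop:jump}, where $r_K=1/\sqrt2$ is allowed, one can take $\frac{(n-2)z}{\sqrt2|x'|}e_n\otimes e_n$.
\end{remark}

\subsection{Sharp exponents}
We say that $K$ \emph{has regularity $s$} if $\sigma(t),v(t)\in N^s_{loc}(\Om)$ for all $t$, whenever $\C$, $\Om$ and the data satisfy $(H_1)$--$(H_4)$. By Theorem~\ref{thm:mod}, every $K$ has regularity $\frac12$.

\begin{corollary}\label{cor:sharp}
\begin{itemize}
\item[(a)] For every $n\ge2$ and $s\in(\frac12,1)$ there is a strictly convex $K$ that has regularity $s$ and no higher regularity.
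\item[(b)] If $n\le3$, no polytope has regularity $s>\frac12$.
\item[(c)] The same is true, in every dimension, for any $K$ with a facet orthogonal to a pure shear $a\odot\xi$, $a\perp\xi$. This includes the sets given by Schmid's law with finitely many slip systems.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Let $q=\frac{2s}{2s-1}$. Choose an orthonormal basis of $\MD$ with $p_1=\sqrt2\,e_1\odot e_2$ and $p_2$ parallel to $(e_1\otimes e_1)_D$, and let $K$ be the $\ell^q$ unit ball in this basis. By Clarkson's inequality $K$ is $q$-convex, so it has regularity $s$. Moreover $p_1\in F(p_1)$, and $d(p_1+\ell p_2)\le|\ell|^q$ for $|\ell|\le1$. Take $\C=\Id$ and the wave $(e_1,e_2,e_1)$. Then \eqref{flat} holds with any exponent smaller than $q$, that is, for any $s'\in(s,1]$.

(c) The matrix $(a\otimes a)_D$ is parallel to the facet. Take $\C=\Id$ and a fixed $\sigma_j$ in the relative interior of the facet. The left-hand side of \eqref{flat} then vanishes for small $\ell_j$.

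(b) For $n=2$ every deviatoric matrix is a pure shear, so (c) applies. For $n=3$ let $a,\xi,\tau$ be given by Proposition~\ref{prop:poly}. After rescaling $\tau$, we have $\tau\eta=a$ for a unit vector $\eta\perp\xi$. Define $\A$ by the positive definite form
\[
\A\theta\cdot\theta:=|\theta\eta|^2+{\rm dist}(\theta,\R\tau)^2 .
\]
By polarization $\A\tau\cdot\theta=a\cdot\theta\eta$, that is, $\A\tau=a\odot\eta$. So $(a,\xi,\eta)$ is an exceptional wave with stress $\tau$. For $\sigma$ in the relative interior of $F(a\odot\xi)$ and small $\ell$ we have $d(\sigma+\ell\tau)=0$, and Theorem~\ref{thm:nec} applies.
\end{proof}

\begin{corollary}\label{cor:plane}
Let $n=2$, $s\in(\frac12,1]$ and $q=\frac{2s}{2s-1}$. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ is $q$-convex;
\item[(ii)] $\omega(r)\le Cr^{2s}$ for $r\le1$;
\item[(iii)] $K$ has regularity $s$.
\end{itemize}
\end{corollary}

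\begin{proof}
Lemma~\ref{lem:omega}(b) and Theorem~\ref{thm:mod} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii). By Theorem~\ref{thm:nec} with $\C=\Id$, there are $c,\ell_0>0$ such that
\[
d(\sigma+\ell\,a\otimes a)\ge c|\ell|^q
\]
for all orthonormal $a,\xi$, all $\sigma\in F(a\odot\xi)$ and $|\ell|\le\ell_0$. The left-hand side is convex in $\ell$ and vanishes at $0$. So the inequality extends to $|\ell|\le4R_K$ with a smaller $c$.

Every unit $p\in\mathbb M^{2\times2}_D$ has the form $\sqrt2\,a\odot\xi$, and $\{p,\sqrt2(a\otimes a)_D\}$ is an orthonormal basis. For $\sigma\in F(p)$ and $\tau\in K$ write $\tau=\sigma+\ell(a\otimes a)_D-tp$. Then $|\ell|\le4R_K$ and $t=(\sigma-\tau)\cdot p\in[0,2R_K]$. Moreover $t\ge d(\sigma+\ell\,a\otimes a)\ge c|\ell|^q$. Hence $|\sigma-\tau|^q\le C(|\ell|^q+t^q)\le Ct$, which is (i).
\end{proof}

\section*{Appendix}

We prove the property of polytopes used in Corollary~\ref{cor:sharp}(b).

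\begin{proposition}\label{prop:poly}
Let $K\subset\mathbb M^{3\times3}_D$ be a convex polytope with $0$ in its interior. There are orthonormal vectors $a,\xi$ and a symmetric matrix $\tau$ such that $\tau\xi=0$, the vector $a$ is in the range of $\tau$, and $\tau_D$ is parallel to the face $F(a\odot\xi)$.
\end{proposition}

\begin{proof}
Suppose not. For a unit vector $\xi$ consider the surjective linear map
\[
P_\xi:\mathbb M^{3\times3}_D\to\xi^\perp,\qquad P_\xi\theta:=\theta\xi-(\theta\xi\cdot\xi)\xi .
\]
The map $\tau\mapsto\tau_D$ identifies the symmetric matrices with $\tau\xi=0$, that is, the symmetric $2\times2$ matrices on $\xi^\perp$, with $\ker P_\xi$.

Let $a\perp\xi$ be a unit vector and let $V$ be the linear space parallel to $F(a\odot\xi)$. By our assumption, $V\cap\ker P_\xi$ contains neither an invertible $2\times2$ matrix nor $a\otimes a$. The determinant is a quadratic form of signature $(1,2)$ on symmetric $2\times2$ matrices, so it does not vanish on any plane. Hence
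\begin{equation}\label{star}
V\cap\ker P_\xi\ \text{ is $\{0\}$, or is spanned by $(c\otimes c)_D$ with $c\perp\xi$ and $c$ not parallel to $a$.}
\end{equation}
Since $P_\xi V$ is orthogonal to both $a$ and $\xi$, it follows that $\dim V\le2$.

\smallskip\noindent{\bf Step 1: All faces $F(a\odot\xi)$ have dimension at most $1$.}
Suppose that $F=F(a_0\odot\xi_0)$ has dimension $2$. By \eqref{star}, its parallel space $V$ is spanned by $(c\otimes c)_D$, with $c\perp\xi_0$, and by some matrix $\theta$. Let $S$ be the set of unit vectors $\xi\perp c$ such that $F=F(a\odot\xi)$ for some unit $a\perp\xi$. It contains $\xi_0$.

The set $S$ is closed. Indeed, in the limit $F\subset F(a\odot\xi)$, and the latter face has dimension at most $2$.

The set $S$ is also open in the unit circle of $c^\perp$. If $\xi\in S$, then $(c\otimes c)_D\in\ker P_\xi$, so $P_\xi\theta\ne0$ by \eqref{star}. As $a$ is orthogonal to $\xi$ and $\theta\xi$,
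\begin{equation}\label{across}
a=\pm\frac{\xi\times\theta\xi}{|\xi\times\theta\xi|}.
\end{equation}
For $\xi'\perp c$ near $\xi$, the same formula defines $a'$ near $a$ with $a'\odot\xi'$ orthogonal to $V$. The corresponding linear function is constant on $F$. By continuity it is strictly smaller at the vertices of $K$ outside $F$. So $\xi'\in S$.

Thus $S$ is the whole circle, and it contains a vector $\xi$ orthogonal to both $c$ and $\theta c$. Then $c$ is orthogonal to $\xi$ and $\theta\xi$, so $c$ is parallel to $a$ by \eqref{across}. This contradicts \eqref{star}.

\smallskip\noindent{\bf Step 2: Conclusion.}
Let $\Gamma_\xi$ be the union of the faces $F(a\odot\xi)$ over all unit $a\perp\xi$. It is the set of points of $K$ that $P_\xi$ maps to the boundary of the polygon $P_\xi K$. By Step~1, the preimage in $K$ of each side of this polygon is an edge of $K$, which is mapped bijectively onto that side. Therefore $\Gamma_\xi$ is a simple closed curve made of edges of $K$.

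There are finitely many such curves $\Gamma$. For each of them the set $\{\xi:\Gamma_\xi=\Gamma\}$ is closed: in the limit $\Gamma\subset\Gamma_\xi$, and a simple closed curve cannot properly contain another one. The sphere is connected, so $\Gamma_\xi$ is a fixed curve $\Gamma$.

Take $\sigma\in\Gamma$ and let $\xi$ be an eigenvector of $\sigma$. Then $P_\xi\sigma=0$ is an interior point of $P_\xi K$, which contradicts $\sigma\in\Gamma_\xi$.
\end{proof}

\end{document}
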